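# Universal Consistency of Nearest Neighbor Rules under Adaptive Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting a label from the nearest past observations is a basic rule of nonparametric statistics. For i.i.d. data in $\mathbb R^d$, Stone's theorem shows that it is consistent for every distribution once $k\to\infty$ and $k/n\to0$. For data chosen adaptively by a smoothed adversary, existing guarantees for arbitrary measurable targets assume an upper doubling base measure, which excludes even a single atom. The obstacle is that Stone's argument needs exchangeability, and its replacement needs to convert the radius of a ball into its mass. In this paper, we remove the restriction. We prove that for every base measure on $\mathbb R^d$ and every bounded measurable regression function, the time-averaged error tends to zero almost surely under Stone's two conditions alone, even if $k$ depends on the data. For noiseless labels, one neighbor suffices. We also show that nearest neighbors succeed against a family of sampling distributions whenever any learner does, and we identify the complete separable metric spaces in which the result holds for every base measure. The same theorem covers $\beta$-mixing time series with no mixing rate.

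## 1 Introduction

The $k$-nearest neighbor ($k$-NN) rule needs no model of the data. For i.i.d. samples in $\mathbb R^d$, it is consistent whatever the distribution of the instances and however irregular the regression function [6, 10, 18]. This property is called universal consistency.

In many applications, each instance depends on earlier instances and labels. Without any constraint on this dependence, even a threshold on the line cannot be learned. A standard constraint is *smoothness* [13]: the conditional law of the next instance has bounded density with respect to a base measure $\nu$. *Uniform domination* [7] is a weaker form of the same constraint.

Dasgupta and So [7] proved that the 1-NN rule learns every measurable noiseless target under uniform domination, provided that the space is *upper doubling*. This means that the metric has doubling dimension $d$ and that balls of radius $r$ have mass $O(r^d)$, with the same $d$. Bhattacharjee, So and Dasgupta [1] then treated noisy labels. These works leave open whether Stone's theorem itself, with no condition on the measure, survives adaptive sampling.

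The gap includes common kinds of data. A zero-inflated feature gives $\nu$ an atom or a component on a hyperplane. A mixture of a curve and a surface has no single exponent $d$. A general singular measure need not have regular ball masses at all.

In this paper, we answer the question affirmatively. The base measure is arbitrary and unknown to the learner, and $k$ may grow arbitrarily slowly. The adversary may see all past labels. The theorem holds in every space of $\sigma$-finite Nagata dimension, and in no other complete separable space does it hold for all measures. Our results concern bounded labels and time-averaged error, and they give no rate of convergence.

Section 2 defines the sampling model. Section 3 reviews earlier work and describes the estimator. Section 4 states the theorems and sketches their proofs, and Section 5 verifies the assumptions in several examples. Complete proofs are in the appendix.

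## 2 Problem Formulation

Let $(\mathcal X,\rho)$ be a complete separable metric space with a Borel probability measure $\nu$. Write $B(x,r)$ and $B^\circ(x,r)$ for closed and open balls. Let $(\mathcal F_t)_{t\in\mathbb Z}$ be a filtration, and for $t\ge1$ let $(X_t,Y_t)\in\mathcal X\times[0,1]$ be $\mathcal F_t$-measurable. For a sequence $(u_t)$, put
$$\overline{\rm av}(u_t)=\limsup_{n\to\infty}\frac1n\sum_{t\le n}u_t .$$

For a lag $\ell\ge1$, let $\mu_t^\ell$ be the conditional law of $X_t$ given $\mathcal F_{t-\ell}$. For $L\ge1$ and a Borel function $m:\mathcal X\to[0,1]$, define
$$e_t^{\ell,L}=\sup_A\big(\mu_t^\ell(A)-L\nu(A)\big),\qquad h_t^\ell=\big|\mathbb E[Y_t\mid\mathcal F_{t-\ell},X_t]-m(X_t)\big| .$$
The supremum is over Borel sets, or equivalently over a countable generating algebra.

**Definition 2.1.** The instances are *dominated on average* by $\nu$ if for every $\varepsilon>0$ there are $\ell,L$ with $\overline{\rm av}(e_t^{\ell,L})\le\varepsilon$ a.s. The labels *have regression function* $m$ if for every $\varepsilon>0$ there is $\ell$ with $\overline{\rm av}(h_t^\ell)\le\varepsilon$ a.s.

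This definition contains the usual adaptive model. There $h_t^1=0$, and every $\mu_t^1$ lies in a family $\mathcal P$ that is *uniformly dominated* by $\nu$: for each $\varepsilon>0$ there is $\delta>0$ such that $\nu(A)<\delta$ implies $\mu(A)\le\varepsilon$ for all $\mu\in\mathcal P$. In that case $e_t^{1,1/\delta}\le\varepsilon$ for every $t$.

**Definition 2.2** ([17]; see [16, Section 3]). A set $Q\subset\mathcal X$ is *finite dimensional* if there are $\gamma<\infty$ and $s>0$ with the following property. Every family of closed balls with centers in $Q$ and radii below $s$, none containing the center of another, covers each point of $\mathcal X$ at most $\gamma$ times. The space is *$\sigma$-finite dimensional* if it is a countable union of such sets.

Every finite-dimensional normed space is finite dimensional in this sense. We also call $\nu$ *pointwise doubling* if $\limsup_{r\to0}\nu(B(x,2r))/\nu(B(x,r))<\infty$ for $\nu$-almost every $x$.

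## 3 Nearest Neighbor Estimators

### 3.1 Review of Previous Works

*Independent data*: Stone [18] proved universal consistency in $\mathbb R^d$, and an almost sure version is in [10]. Cérou and Guyader [4] related consistency in metric spaces to differentiation of measures. Pestov [16] completed the proof that the $k$-NN classifier is universally consistent in a complete separable space exactly when the space is $\sigma$-finite dimensional. In such spaces, unbounded labels can defeat the rule in mean square [12].

*Dependent data*: Kulkarni and Posner [15] allow arbitrary instance sequences but require regularity of the target. For stationary ergodic data, [19] estimates Lipschitz regression functions. Among all processes that permit universal learning in the sense of Hanneke [14], there are some on $[0,1]$ for which nearest neighbors fail [2]. In particular, it is not enough that fixed small sets are visited rarely [7].

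*Dominated adversaries*: The closest works are [7] and [1]. The first treats 1-NN with noiseless labels in upper doubling spaces. The second treats $k_t$-NN with noisy labels under uniform domination. To our knowledge, its guarantee for arbitrary measurable targets also assumes upper doubling, and it takes $k_t$ growing faster than $\log t$. Both works also treat almost everywhere continuous targets in general spaces, which is not our subject. Blanchard, Shetty and Rakhlin [3] show that uniform domination, which they call generalized smoothness, characterizes the families against which all VC classes are learnable.

*Techniques*: From [7] we take the plan of approximating the target off a small set and bounding the influence of that set. Comparing two measures on a common ball, so that no volume term is needed, is used for regression in [8] and for mutual information of mixed distributions in [11]. Indexing balls by their mass follows [5]. Discarding the non-smooth part of a sampling law appears in [3]. The covering inequalities of Lemma A.1 are classical in substance [8, 9, 17, 18]. The new ingredients are Lemmas A.2 and A.3.

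### 3.2 Adaptive Regime

An adaptive adversary has three resources that an i.i.d. source lacks. It can starve a region, so that later queries there have distant neighbors. It can stop sampling a region when the noise there happens to be unfavorable. It can also place a few atypical points where they have much influence.

Let $N_t=\sum_{s\le t}\delta_{X_s}$, and fix a horizon $n$. We control all three effects on the scale $n\nu(B)$, simultaneously for all small balls $B$ about the query.

- In most rounds, $n\nu(B)\le\Lambda(N_{t-1}(B)+1)$ for a constant $\Lambda$. A region can be starved, but it cannot also supply many queries.
- The sum of the noise in $B$ is at most a small multiple of $n\nu(B)$ plus a constant.
- The number of atypical points in $B$ is at most a small multiple of $n\nu(B)$.

The unknown mass $\nu(B)$ cancels when these estimates are combined.

### 3.3 The Estimator

We use the ordinary rule, with Stone's convention that tied points share the remaining weight equally.

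**Algorithm 1** ($k$-NN estimate in round $t$).

*Input:* $(X_s,Y_s)_{s<t}$ and the query $X_t$. *Parameter:* $1\le k<t$.

1. Let $R$ be the smallest $r\ge0$ with $N_{t-1}(B(X_t,r))\ge k$.
2. Set $N^\circ=N_{t-1}(B^\circ(X_t,R))$, $\bar N=N_{t-1}(B(X_t,R))$ and $\alpha=(k-N^\circ)/(\bar N-N^\circ)$.
3. For $s<t$, set $w_{t,k,s}=\frac1k\big[(1-\alpha)\mathbb 1\{\rho(X_s,X_t)<R\}+\alpha\mathbb 1\{\rho(X_s,X_t)\le R\}\big]$.

*Output:* $\widehat m_{t,k}=\sum_{s<t}w_{t,k,s}Y_s$.

Since $(1-\alpha)N^\circ+\alpha\bar N=k$, the weights sum to one. Moreover, for any numbers $u_s$,
$$\Big|\sum_{s<t:\,X_s\in B}u_s\Big|\le aN_{t-1}(B)+b\ \text{ for both balls of radius }R\quad\Longrightarrow\quad\Big|\sum_{s<t}w_{t,k,s}u_s\Big|\le a+\frac bk.\tag{1}$$
Uniformly random tie-breaking gives an estimate with conditional mean $\widehat m_{t,k}$ and conditional variance at most $1/(4k)$.

## 4 Proof of Consistency

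Throughout, a maximum over an empty range is zero.

**Theorem 1.** *Suppose that*

1. *$\mathcal X$ is $\sigma$-finite dimensional, or $\nu$ is pointwise doubling.*
2. *The instances are dominated on average by $\nu$.*
3. *The labels have regression function $m$.*

*Then for every $\varepsilon>0$ there are constants $k_0$ and $c\in(0,1)$ such that*
$$\overline{\rm av}\Big(\max_{k_0\le k\le ct}|\widehat m_{t,k}-m(X_t)|\Big)\le\varepsilon\quad\text{a.s.}$$
*In particular, for any random integers $k_t$ with $k_t\to\infty$ and $k_t/t\to0$ a.s.,*
$$\frac1n\sum_{t\le n}|\widehat m_{t,k_t}-m(X_t)|\to0\quad\text{a.s.}$$

Assumption 1 holds for every $\nu$ on $\mathbb R^d$, under any norm. The sequence $k_t$ need not be monotone, and it may be chosen by the learner or by the adversary.

For classification, suppose that $Y_t\in\{0,1\}$, that $h_t^1=0$, and that $k_t$ is determined by $\mathcal F_{t-1}$ and $X_t$. The conditional excess loss of majority vote over the Bayes rule lies in $[0,\,2|\widehat m_{t,k_t}-m(X_t)|]$. By the martingale strong law, the average regret tends to zero almost surely.

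*Proof (sketch).* We establish the three estimates of Section 3.2. For the first, call $x$ starved at time $t$ if the accumulated sampling measure is small relative to $n\nu$ on some ball about $x$. A maximal inequality for the adversary's own measure shows that few *past* instances are expected in the starved set. This set decreases in $t$, so a telescoping sum over blocks of time gives the same conclusion for the *next* instance.

For the second, we view the noise as a martingale in $L^2(\nu)$ indexed by the center of the ball. A given point lies in the small balls of only a small mass of centers. This makes the failure probability $O(1/n)$ at each scale, however few points a ball contains. The third estimate is a maximal inequality applied to the atypical points. Appendix A gives the details. ∎

Without noise, $k$ need not grow.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. Let $\eta$ be a Borel map into a separable metric space whose metric $\operatorname{dist}$ is at most $1$.*

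*(i) For every $\varepsilon>0$ there is $c\in(0,1)$ such that*
$$\overline{\rm av}\Big(\max_{1\le k\le ct}\sum_{s<t}w_{t,k,s}\operatorname{dist}(\eta(X_s),\eta(X_t))\Big)\le\varepsilon\quad\text{a.s.}$$

*(ii) Suppose also that $\mathcal X$ is a finite-dimensional normed space or that $\nu$ is pointwise doubling. Let $\tilde X_t$ be any nearest neighbor of $X_t$ among $X_1,\dots,X_{t-1}$, with ties broken arbitrarily. Then $\overline{\rm av}\big(\operatorname{dist}(\eta(\tilde X_t),\eta(X_t))\big)=0$ a.s.*

*Proof (sketch).* Only the first and third estimates are needed, and the additive constant can be absorbed because an empty ball contributes no error. See Appendix B. ∎

The next two theorems show that neither the domination nor the geometry can be dispensed with. Given a nonempty family $\mathcal P$ of Borel probability measures, a *$\mathcal P$-adversary* is a process with $\mu_t^1\in\mathcal P$ a.s. for all $t$.

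**Theorem 3.** *If $\mathcal X$ is $\sigma$-finite dimensional, the following are equivalent.*

*(a) Some online learner, possibly randomized and depending on $\mathcal P$, has almost surely vanishing mistake rate for every Borel target $\eta:\mathcal X\to\{0,1\}$ and every $\mathcal P$-adversary.*

*(b) $\mathcal P$ is uniformly dominated by some probability measure.*

*(c) For every $\mathcal P$-adversary, the conclusion of Theorem 1 holds under Assumption 3, and the conclusion of Theorem 2(i) holds for every $\eta$.*

**Theorem 4.** *If $\mathcal X$ is not $\sigma$-finite dimensional, the last conclusion of Theorem 1 fails for some i.i.d. sequence and some deterministic $k_t$ with $k_t\to\infty$ and $k_t/t\to0$.*

Theorem 4 is a short consequence of Pestov's theorem [16]. Both proofs are in Appendix C.

## 5 Examples

**Example I.** Smoothed adversaries. Let $\nu$ be any probability measure on $\mathbb R^d$, and suppose that $\mu_t^1\le L\nu$ and $h_t^1=0$. Then all three assumptions hold. They still hold if these two constraints are dropped on a set of rounds of density zero.

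**Example II.** Upper doubling spaces. Suppose, as in [7], that every open ball of radius $r$ can be covered by $2^d$ open balls of radius $r/2$ and has mass at most $Cr^d$. We check that $\nu$ is pointwise doubling.

Fix an open ball of radius $R$. Repeated covering gives nested Borel partitions of it, in which each cell has at most $2^d$ children and cells of level $j$ have diameter at most $2R2^{-j}$. Call a cell of level $j$ light if its mass is less than $a2^{-jd}$. The maximal light cells form an antichain, so by Kraft's inequality their total mass is at most $a$.

Letting $a\to0$ shows that for almost every $x$ there is $a>0$ with $\nu(B(x,2R2^{-j}))\ge a2^{-jd}$ for all $j$. Together with the upper bound, this gives pointwise doubling. A separable space that is not complete can be replaced by its completion. Hence, for countable label sets, Theorem 2(ii) contains the universal consistency theorem of [7].

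**Example III.** Time series. Let $(X_t,Y_t)_{t\in\mathbb Z}$ be stationary and ergodic, with its natural filtration. Let $\nu$ be the law of $X_0$ and let $m(x)=\mathbb E[Y_0\mid X_0=x]$. Write $\beta(\ell)$ for the expected total variation distance between the conditional law of $(X_0,Y_0)$ given $\mathcal F_{-\ell}$ and its unconditional law.

Clearly $\mathbb Ee_0^{\ell,1}\le\beta(\ell)$. Also $\mathbb Eh_0^\ell\le2\beta(\ell)$. Indeed, $\mathbb Eh_0^\ell=\mathbb E[\phi\,(Y_0-m(X_0))]$ for a sign $\phi$ depending on $\mathcal F_{-\ell}$ and $X_0$, and this expectation would vanish if $(X_0,Y_0)$ were independent of $\mathcal F_{-\ell}$. By the ergodic theorem, Assumptions 2 and 3 hold whenever $\beta(\ell)\to0$, at any rate.

If instead $\mu_0^\ell\ll\nu$ a.s. for a single $\ell$, then $\mathbb Ee_0^{\ell,L}\to0$ as $L\to\infty$. In that case Assumption 2 holds with no mixing condition.

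# Appendix

## A Proof of Theorem 1

In Appendices A and B, the horizon $n$ runs through the powers of two, and *eventually* means almost surely for all large such $n$. Passing to all horizons at most doubles the limiting average of nonnegative terms. Sums over time start at $1$.

Given $r_0>0$, let $\mathcal B(x)$ be the family of closed balls about $x$ with rational radius in $(0,r_0)$. Every nonempty open or closed ball about $x$ of radius less than $r_0$, including $B(x,0)$, is a monotone limit of members of $\mathcal B(x)$. Non-strict inequalities between finite measures therefore extend from $\mathcal B(x)$ to all these balls. Countability also makes the exceptional sets below jointly measurable.

**Lemma A.1.** *Under Assumption 1, for every $\delta>0$ there are a Borel set $K$ with $\nu(K^c)\le\delta$ and constants $r_0>0$, $\gamma\ge1$ such that, for every finite Borel measure $\sigma$ and every $\lambda>0$,*
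$$\nu\{x\in K:\sigma(B)>\lambda\nu(B)\text{ for some }B\in\mathcal B(x)\}\le\gamma\sigma(\mathcal X)/\lambda,\tag{2}$$
$$\sigma\{x\in K:\sigma(B)<\lambda\nu(B)\text{ for some }B\in\mathcal B(x)\}\le\gamma\lambda.\tag{3}$$
*Under the hypothesis of Theorem 2(ii), we can also arrange that for all $z\in\mathcal X$ and $p>0$,*
$$\nu(\Gamma(z,p))\le\gamma p,\qquad\Gamma(z,p)=\{x\in K:0<\rho(x,z)<r_0,\ \nu(B^\circ(x,\rho(x,z)))\le p\}.\tag{4}$$

We next record a law of large numbers. Let $V_{n,t}\in[0,1]$ be $\mathcal F_t$-measurable. Azuma's inequality on each residue class modulo $\ell$, followed by Borel–Cantelli, gives
$$\sum_{t\le n}\big(V_{n,t}-\mathbb E[V_{n,t}\mid\mathcal F_{t-\ell}]\big)=o(n)\quad\text{a.s.}\tag{5}$$
This holds along all integers $n$. For $\ell'\ge\ell$, conditional Jensen gives
$$e_t^{\ell',L}\le\mathbb E[e_t^{\ell,L}\mid\mathcal F_{t-\ell'}],\qquad\mathbb E[h_t^{\ell'}\mid\mathcal F_{t-\ell'}]\le\mathbb E[h_t^\ell\mid\mathcal F_{t-\ell'}].$$
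By (5), both limiting averages in Definition 2.1 are nonincreasing in $\ell$. We may therefore use a common lag for them.

For given $(\ell,L)$, let $\kappa_t=\mu_t^\ell\wedge L\nu$. Write $\kappa_t(dx)=a_t(x)\mu_t^\ell(dx)$, where $a_t(x)\in[0,1]$ is measurable with respect to the product of $\mathcal F_{t-\ell}$ and the Borel $\sigma$-field. The measure $\mu_t^\ell-\kappa_t$ has mass $e_t^{\ell,L}$. Hence, for random sets $A_{n,t}$ that are measurable in the same sense, (5) gives
$$\#\{t\le n:X_t\in A_{n,t}\}\le\sum_{t\le n}\kappa_t(A_{n,t})+\sum_{t\le n}e_t^{\ell,L}+o(n).\tag{6}$$

The following lemma controls martingale fluctuations on all small balls.

**Lemma A.2.** *Let $K,r_0,\gamma$ satisfy (2). Let $g_s\in[0,1]$ be $\mathcal F_s$-measurable, and suppose that the random measures $q_s(\cdot)=\mathbb E[g_s\mathbb 1\{X_s\in\cdot\}\mid\mathcal F_{s-\ell}]$ satisfy $q_s\le L\nu$. Put $S_t=\sum_{s\le t}(g_s\delta_{X_s}-q_s)$. For all $\theta,\delta>0$ there is a constant $C$, depending only on $\theta,\delta,\gamma,\ell,L$, such that the $\mathcal F_t$-measurable sets*
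$$E_t=\{x\in K:|S_t(B)|>\theta n\nu(B)+C\text{ for some }B\in\mathcal B(x)\}$$
*eventually satisfy $\max_{t\le n}\nu(E_t)\le\delta$.*

The next lemma says that most queries are not starved.

**Lemma A.3.** *Under Assumptions 1 and 2, for every $\varepsilon>0$ there are $\Lambda\ge1$ and $r_1>0$ such that, eventually, all but $\varepsilon n$ of the rounds $t\le n$ satisfy*
$$n\nu(B)\le\Lambda\big(N_{t-1}(B)+1\big)\quad\text{for every ball $B$ about $X_t$ of radius less than }r_1.\tag{7}$$

We now prove the theorem. Fix $\varepsilon\in(0,1)$ and choose constants in the following order.

1. Take $\Lambda,r_1$ from Lemma A.3, and put $\theta=\varepsilon/\Lambda$.
2. Take $(\ell,L)$ with $\overline{\rm av}(e_t^{\ell,L})\le\varepsilon$. Put $\delta=\varepsilon/L$, and take $K,r_0,\gamma$ from Lemma A.1.
3. Put $\delta'=\min\{\theta\delta/\gamma,\varepsilon/\ell\}$. Take $(\ell',L')$ such that $\overline{\rm av}(e_t^{\ell',L'})$ and $\overline{\rm av}(h_t^{\ell'})$ are both at most $\delta'/5$.
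4. By Lusin's theorem, take a compact set $\mathcal C\subset\operatorname{supp}\nu$ on which $m$ is continuous, with $\nu(\mathcal C^c)\le\delta'/(5L')$.
5. Take $r_*\in(0,\min\{r_0,r_1\})$ such that $|m(x)-m(y)|\le\varepsilon$ whenever $x,y\in\mathcal C$ and $\rho(x,y)\le r_*$.

By compactness, $v=\inf_{x\in\mathcal C}\nu(B(x,r_*))$ is positive. Put $c=v/(2\Lambda)$.

*Atypical points.* Let $a_s$ be the density belonging to $(\ell',L')$, and put $\bar Y_s=\mathbb E[Y_s\mid\mathcal F_{s-\ell'},X_s]$. Define
$$b_t=\sum_{s\le t}\beta_s\delta_{X_s},\qquad\beta_s=1-a_s(X_s)+h_s^{\ell'}+\mathbb 1\{X_s\notin\mathcal C\}.$$
By (5) and (6), $b_n(\mathcal X)\le\frac45\delta'n+o(n)$, so eventually $b_n(\mathcal X)\le\delta'n$. By (2), the sets
$$H_t=\{x\in K:b_t(B)>\theta n\nu(B)\text{ for some }B\in\mathcal B(x)\}$$
then satisfy $\nu(H_t)\le\gamma\delta'/\theta\le\delta$ for all $t\le n$.

*Noise.* Apply Lemma A.2 with $(\ell',L')$ twice, to $g_s=a_s(X_s)Y_s$ and to $g_s=a_s(X_s)\bar Y_s$. The two choices have the same $q_s$, and $q_s\le L'\nu$. Subtracting the two estimates gives $\mathcal F_t$-measurable sets $E_t'$, eventually of measure at most $2\delta$ for all $t\le n$, such that
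$$\Big|\sum_{s\le t:\,X_s\in B}a_s(X_s)(Y_s-\bar Y_s)\Big|\le2\theta n\nu(B)+2C\qquad\text{for }x\in K\setminus E_t',\ B\in\mathcal B(x).\tag{8}$$

*Good rounds.* Call $t\le n$ good if (7) holds, $X_t\in\mathcal C$, and $X_t\notin K^c\cup H_{t-\ell}\cup E'_{t-\ell}$. The last set is $\mathcal F_{t-\ell}$-measurable and has measure at most $4\delta$. By (6) with $(\ell,L)$, it is hit in at most $5\varepsilon n+o(n)$ rounds. Each of the other two conditions fails in at most $\varepsilon n$ rounds. So eventually all but $8\varepsilon n$ rounds are good.

Let $t$ be good, and let $B$ be a ball about $X_t$ of radius at most $r_*$. For $X_s\in B$, write
$$Y_s-m(X_t)=a_s(X_s)(Y_s-\bar Y_s)+\Big[(1-a_s(X_s))(Y_s-\bar Y_s)+\big(\bar Y_s-m(X_s)\big)+\big(m(X_s)-m(X_t)\big)\Big].$$
The bracket is at most $\beta_s+\varepsilon$ in absolute value. Sum this identity over $s\le t-\ell$, and bound each of the remaining $\ell-1$ terms by one. Using (8), then $X_t\notin H_{t-\ell}$, and finally (7), we obtain
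$$\Big|\sum_{s<t:\,X_s\in B}(Y_s-m(X_t))\Big|\le3\theta n\nu(B)+\varepsilon N_{t-1}(B)+2C+\ell\le4\varepsilon N_{t-1}(B)+C',$$
where $C'=2C+\ell+3$.

By (7) again, for large $n$,
$$N_{t-1}(B(X_t,r_*))\ge nv/\Lambda-1\ge cn.\tag{9}$$
Thus the radius $R$ of Algorithm 1 is at most $r_*$ for every $k\le ct$. By (1), $|\widehat m_{t,k}-m(X_t)|\le5\varepsilon$ whenever $C'/\varepsilon\le k\le ct$.

The error in any other round is at most one. The limiting average over all horizons is therefore at most $5\varepsilon+16\varepsilon$. Rescaling $\varepsilon$ proves the first claim, and letting $\varepsilon\to0$ along a sequence proves the second. ∎

### A.1 Proof of Lemma A.1

We use a greedy selection. Given radii $r_1>\dots>r_q>0$ and sets $A_1,\dots,A_q$, proceed through $j=1,\dots,q$. At step $j$, take a maximal set with pairwise distances greater than $r_j$ in the part of $A_j$ not yet covered, and add the closed balls of radius $r_j$ about its points. By separability, the result is a countable family. It covers $\bigcup_jA_j$, and none of its balls contains the center of another.

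By monotone convergence, it suffices to prove (2) and (3) with $\mathcal B(x)$ restricted to finitely many radii. Let $A_j$ be the set of $x\in K$ at which the relevant strict inequality holds for radius $r_j$.

*Finite dimension.* Closures and finite unions of finite dimensional sets are finite dimensional [16, Propositions 3.4 and 3.5]. So there is a closed finite dimensional set $K$ with $\nu(K^c)\le\delta$. Take $r_0=s$ and $\gamma$ from Definition 2.2. The selected balls $B_i$ cover each point at most $\gamma$ times. The left side of (2) is then at most
$$\sum_i\nu(B_i)\le\sum_i\sigma(B_i)/\lambda\le\gamma\sigma(\mathcal X)/\lambda .$$
Likewise, the left side of (3) is at most $\sum_i\sigma(B_i)\le\lambda\sum_i\nu(B_i)\le\gamma\lambda$.

*Pointwise doubling.* For a large integer $D$, the Borel set
$$K=\{x:0<\nu(B(x,2r))\le D\nu(B(x,r))\text{ for all }0<r<1/D\}$$
satisfies $\nu(K^c)\le\delta$. Put $r_0=1/(2D)$ and $\gamma=D^3$. Halving the radii of a greedy family makes its balls disjoint.

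For (3), this gives $\sum_i\sigma(B_i)\le\lambda\sum_i\nu(B_i)\le\lambda D$. For (2), run the selection with the doubled radii $2r_j$. The balls $B_i$ with the original radii are then disjoint, and their doubles cover. So the left side of (2) is at most $D\sum_i\nu(B_i)\le D\sigma(\mathcal X)/\lambda$.

*Inequality (4).* In the doubling case, choose $x\in\Gamma(z,p)$ such that $r=\rho(x,z)$ exceeds half the supremum of such distances. Then $\Gamma(z,p)\subset B(x,4r)$, and
$$\nu(B(x,4r))\le D^3\nu(B(x,r/2))\le D^3p .$$

In a normed space, partition the unit sphere into finitely many Borel sets of diameter less than one, and consider the corresponding cones with apex $z$. If $x,y$ lie in the same cone and $0<\|y-z\|\le\|x-z\|$, then $\|x-y\|<\|x-z\|$. So for $x\in\Gamma(z,p)$, the part of its cone within distance $\|x-z\|$ of $z$ has mass at most $p$. These parts are nested, so each cone meets $\Gamma(z,p)$ in mass at most $p$. Enlarge $\gamma$ to be at least the number of cones. ∎

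### A.2 Proof of Lemma A.2

*One scale.* Let $(G_x)_{x\in K}$ be a deterministic, jointly measurable family of sets with
$$\nu(G_x)\le p\ \text{ for all }x\in K,\qquad\nu\{x\in K:y\in G_x\}\le\gamma p\ \text{ for all }y\in\mathcal X,\tag{10}$$
and suppose that $w=np\ge1$. We claim that, outside an event of probability $16\ell L\gamma^2/n$,
$$\max_{t\le n}\int_KS_t(G_x)^2\,\nu(dx)\le6\gamma\ell^2w^{3/2}.\tag{11}$$

Norms and inner products below are those of $L^2(K,\nu)$. Put $\xi_s=g_s\delta_{X_s}-q_s$ and $\bar\xi_s=g_s\delta_{X_s}+q_s$. Then $\bar\xi_s$ has mass at most $2$, and its conditional mean given $\mathcal F_{s-\ell}$ is at most $2L\nu$. The function $\Delta_s(x)=\xi_s(G_x)$ satisfies, by Fubini and (10),
$$\|\Delta_s\|^2\le2\int_K\bar\xi_s(G_x)\,\nu(dx)\le4\gamma p .$$

Fix a residue class modulo $\ell$. With $s$ restricted to this class, let
$$Z_t=\sum_{s\le t}\Delta_s,\qquad M_t=\sum_{s\le t}\langle Z_{s-\ell},\Delta_s\rangle .$$
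Along the class, $M$ is a martingale, and $\|Z_t\|^2=\sum_{s\le t}\|\Delta_s\|^2+2M_t$. Hence for $t\le n$,
$$\|Z_t\|^2\le4\gamma w+2M_t,\qquad\mathbb E\|Z_t\|^2\le4\gamma w .$$

Define $(Tf)(y)=\int_K\mathbb 1\{y\in G_x\}f(x)\,\nu(dx)$. Cauchy–Schwarz and the two bounds in (10) give $\int(Tf)^2d\nu\le\gamma p^2\|f\|^2$. Also
$$\langle f,\Delta_s\rangle^2=\Big(\int Tf\,d\xi_s\Big)^2\le2\int(Tf)^2\,d\bar\xi_s .$$
Taking $f=Z_{s-\ell}$, which is $\mathcal F_{s-\ell}$-measurable, yields
$$\mathbb E\big[\langle Z_{s-\ell},\Delta_s\rangle^2\mid\mathcal F_{s-\ell}\big]\le4L\gamma p^2\|Z_{s-\ell}\|^2 .$$
Therefore $\mathbb EM_n^2\le n\cdot4L\gamma p^2\cdot4\gamma w=16L\gamma^2w^3/n$.

By Doob's inequality, $\max_{t\le n}|M_t|\le w^{3/2}$ except with probability $16L\gamma^2/n$. In that case $\|Z_t\|^2\le6\gamma w^{3/2}$ for all $t\le n$. Adding the $\ell$ residue classes proves (11).

*All scales.* Put $\zeta=\min\{1,\theta/(2+L)\}$. Let $w_0=0$ and $w_j=u(1+\zeta)^{j-1}$ for $j\ge1$, where $u\ge1$ is chosen below. The $j$-th class at $x$ consists of the balls $B\in\mathcal B(x)$ with $w_{j-1}\le n\nu(B)<w_j$. Only $O(\log n)$ indices $j$ can occur.

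Let $I_{j,x}$ be the intersection and $O_{j,x}$ the union of the balls in this class, both empty if the class is empty. Since the balls are nested,
$$n\nu(O_{j,x})\le w_j,\qquad n\nu(O_{j,x}\setminus I_{j,x})\le w_j-w_{j-1}.$$
Both families satisfy (10) with $p=w_j/n$. For the second bound in (10), apply (2) with $\sigma=\delta_y$ and $\lambda=n/w_j$.

The probability that (11) fails for any of these families is $O(\log n/n)$, which is summable over powers of two. By Chebyshev's inequality, eventually and for every $t\le n$, the set of $x\in K$ with
$$\max\{|S_t(I_{j,x})|,|S_t(O_{j,x})|\}>\zeta w_j\quad\text{for some }j$$
has measure at most $12\gamma\ell^2\zeta^{-2}\sum_{j\ge1}w_j^{-1/2}$. Choose $u$ so large that this is at most $\delta$.

Take $x\in K$ outside this set, and $B$ in its $j$-th class. Since $g_s\ge0$ and $0\le q_s\le L\nu$,
$$S_t(I_{j,x})-L(w_j-w_{j-1})\le S_t(B)\le S_t(O_{j,x})+L(w_j-w_{j-1}).$$
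Thus $|S_t(B)|\le\zeta w_j+L(w_j-w_{j-1})$. For $j=1$, this is at most $C=(1+L)u$. For $j\ge2$, it is at most $(2+L)\zeta w_{j-1}\le\theta n\nu(B)$. ∎

### A.3 Proof of Lemma A.3

We may assume $\varepsilon<1$. Put $\varepsilon'=\varepsilon/6$, and choose $(\ell,L)$ with $\overline{\rm av}(e_t^{\ell,L})\le\varepsilon'$. Take $K,r_0,\gamma$ from Lemma A.1 with $\nu(K^c)\le\varepsilon'/L$. Fix an integer $J\ge L/\varepsilon'$, and put $\tau=\varepsilon'/(J\gamma)$.

Let $Q_t=\sum_{s\le t}\kappa_s$, and define the starved set
$$U_t=\{x\in K:Q_t(B)<\tau n\nu(B)\text{ for some }B\in\mathcal B(x)\}.$$
This set is $\mathcal F_{t-\ell}$-measurable and decreases in $t$. By (3), $Q_t(U_t)\le\gamma\tau n$ for every $t$.

Split time at $0=t_0<\dots<t_J=n$ into blocks of length at most $\lceil n/J\rceil$. For $t_{j-1}<t\le t_j$, monotonicity and $\kappa_t\le L\nu$ give
$$\kappa_t(U_t)\le\kappa_t(U_{t_j})+L\nu(U_{t_{j-1}}\setminus U_{t_j}).$$
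Over one block, the first terms sum to at most $Q_{t_j}(U_{t_j})$. The sets $U_{t_{j-1}}\setminus U_{t_j}$ are disjoint for different $j$. Hence
$$\sum_{t\le n}\kappa_t(U_t)\le J\gamma\tau n+L\lceil n/J\rceil\le2\varepsilon'n+L .$$

Apply Lemma A.2 with $g_s=a_s(X_s)$, so that $q_s=\kappa_s$, and with $\theta=\tau/4$ and $\delta=\varepsilon'/L$. By (6), the number of rounds $t\le n$ with $X_t\in K^c\cup U_t\cup E_{t-\ell}$ is at most $5\varepsilon'n+o(n)$. Eventually this is at most $\varepsilon n$.

In every other round, for each $B\in\mathcal B(X_t)$ and all large $n$,
$$N_{t-1}(B)\ge Q_{t-\ell}(B)+S_{t-\ell}(B)\ge(\tau n-\ell L)\nu(B)-\frac{\tau n}4\nu(B)-C\ge\frac{\tau n}2\nu(B)-C .$$
This proves (7) with $r_1=r_0$ and $\Lambda=2\max\{C,1\}/\tau$. ∎

## B Proof of Theorem 2

Choose the constants as in Appendix A, omitting the condition on $h_t^{\ell'}$ and applying Lusin's theorem to $\eta$ in place of $m$. Let
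$$b_t=\sum_{s\le t}\mathbb 1\{X_s\notin\mathcal C\}\,\delta_{X_s},$$
and define $H_t$ from $b_t$ as before. Eventually $b_n(\mathcal X)\le\delta'n$, and $\nu(H_t)\le\delta$ for all $t\le n$.

*Part (i).* Call $t\le n$ good if (7) holds, $X_s\in\mathcal C$ for $t-\ell<s\le t$, and $X_t\in K\setminus H_{t-\ell}$. The first condition fails in at most $\varepsilon n$ rounds, and the second in at most $\ell\delta'n\le\varepsilon n$. By (6), the third fails in at most $3\varepsilon n+o(n)$ rounds. So eventually all but $6\varepsilon n$ rounds are good.

For a good $t$ and a ball $B$ about $X_t$ of radius at most $r_*$,
$$\sum_{s<t:\,X_s\in B}\operatorname{dist}(\eta(X_s),\eta(X_t))\le\varepsilon N_{t-1}(B)+b_{t-\ell}(B)\le\varepsilon N_{t-1}(B)+\varepsilon\big(N_{t-1}(B)+1\big).$$
The left side is zero when $N_{t-1}(B)=0$, so it is always at most $3\varepsilon N_{t-1}(B)$. By (9) and (1), the weighted loss is at most $3\varepsilon$ for all $1\le k\le ct$. The limiting average is therefore at most $15\varepsilon$.

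*Part (ii).* In the definition of a good round, replace $H_{t-\ell}$ by
$$\bigcup_{s\le t-\ell:\ X_s\notin\mathcal C}\Gamma(X_s,\Lambda/n).$$
This set is $\mathcal F_{t-\ell}$-measurable. By (4), its measure is eventually at most $\delta'\gamma\Lambda\le\delta$, so the count of good rounds is unchanged.

In a good round, (9) shows that $R=\rho(X_t,\tilde X_t)\le r_*$. If $R=0$, the loss is zero. Otherwise $B^\circ(X_t,R)$ contains no past instance, so (7) gives $X_t\in\Gamma(\tilde X_t,\Lambda/n)$. Since $t$ is good, this forces $\tilde X_t\in\mathcal C$, and the loss is at most $\varepsilon$.

The limiting average is at most $13\varepsilon$. Let $\varepsilon\to0$ along a sequence. ∎

## C Proofs of Theorems 3 and 4

### C.1 Proof of Theorem 3

Theorems 1 and 2 show that (b) implies (c). If (c) holds, consider 1-NN with uniformly random tie-breaking. Its conditional mistake probability is the $k=1$ term in Theorem 2(i). The martingale strong law then gives (a).

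Suppose that (b) fails. We construct disjoint sets as in [3]. There is $a\in(0,1]$ such that, for every probability measure $\nu$ and every $\delta>0$, some $\mu\in\mathcal P$ and some $A$ satisfy $\nu(A)<\delta$ and $\mu(A)\ge a$. Otherwise, take a measure $\nu_i$ witnessing failure for each $a=1/i$. Then $\sum_i2^{-i}\nu_i$ would uniformly dominate $\mathcal P$.

We can therefore choose $\mu_t\in\mathcal P$ and $A_t$ inductively so that
$$\mu_t(A_t)\ge a,\qquad\sum_{s<t}\mu_s(A_t)\le a2^{-t-1}.$$
The sets $A_t'=A_t\setminus\bigcup_{u>t}A_u$ are disjoint, and $\mu_t(A_t')\ge a/2$.

Draw $X_t\sim\mu_t$ independently, and let $\eta=\sum_t\omega_t\mathbb 1_{A_t'}$ with independent fair bits $\omega_t$. With probability at least $a/4$, the instance $X_t$ lies in $A'_t$ and no earlier instance does. On this event, its label is a fair bit independent of everything the learner has seen. So every learner errs in round $t$ with probability at least $a/8$.

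By the reverse Fatou lemma, the expected upper mistake rate is at least $a/8$. For some fixed $\omega$, it is therefore positive with positive probability, and (a) fails. ∎

### C.2 Proof of Theorem 4

We use [16, Theorem 1.1]: in a complete separable metric space that is not $\sigma$-finite dimensional, the $k$-NN classifier with uniformly random tie-breaking is not universally consistent. Thus there are a law of $(X,Y)$ with binary $Y$ and sequences $k_j\to\infty$, $k_j/n_j\to0$ along which its excess misclassification probability is bounded away from zero.

For i.i.d. data from this law, put
$$\operatorname{err}(n,k)=\mathbb E|\widehat m_{n+1,k}-m(X_{n+1})| .$$
The excess misclassification probability is at most $2\operatorname{err}(n,k)+k^{-1/2}$, by the variance bound after (1). Hence $\operatorname{err}(n_j,k_j)\ge a$ for some $a\in(0,1]$ and all large $j$.

Let $k\le n\le n'$, take a common independent query, and break ties by independent uniform tags. By exchangeability, the expected number of the $k$ nearest among $n'$ points that have index above $n$ is $k(n'-n)/n'$. All the other neighbors are also among the $k$ nearest of the first $n$ points. Averaging over the tags recovers Algorithm 1, so
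$$|\operatorname{err}(n',k)-\operatorname{err}(n,k)|\le(n'-n)/n' .$$
Therefore $\operatorname{err}(n',k_j)\ge a/2$ throughout the window $n_j\le n'\le(1+a/2)n_j$.

Pass to a subsequence on which these windows are disjoint. In round $t$, use $k_j$ neighbors if $t-1$ lies in the $j$-th window, and $\lfloor\sqrt t\rfloor$ neighbors otherwise. This sequence satisfies Stone's two conditions. The expected time-averaged error at the ends of the windows is bounded away from zero. By bounded convergence, the time-averaged error cannot tend to zero almost surely. ∎
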